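\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\ob}{\partial_{\mathrm o}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Piv}{\mathrm{Piv}}

\begin{document}
\title[Loop soups of general random walks]{Loop soups of general random walks and\\ conformal loop ensembles}
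\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van de Brug, Camia and Lis proved that the outermost cluster boundaries of the simple random walk loop soup converge to a conformal loop ensemble (CLE) when loops below a mesoscopic cut-off are removed. Lupu eliminated the cut-off by means of the isomorphism with the Gaussian free field, which requires reversibility.

We prove convergence to CLE for general centered random walks on planar lattices. The walk need not be reversible, its steps may be unbounded, and its edges may cross. Finite variance suffices at every subcritical intensity, and a moment of order $2+\delta$ suffices at the critical intensity. We remove only the loops with fewer than $n_0$ steps, where $n_0$ depends neither on the mesh nor on the domain, and we show that such a cut-off is necessary in general.
\end{abstract}

\maketitle

\section{Introduction}

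The conformal loop ensembles CLE$_\kappa$ are believed to describe the cluster boundaries of critical planar lattice models, whatever the microscopic details of the model. For $8/3<\kappa\le4$, Sheffield and Werner \cite{SW} constructed them from the Brownian loop soup of Lawler and Werner \cite{LW}. At intensity $\lambda=(3\kappa-8)(6-\kappa)/4\kappa\in(0,1/2]$, the outer boundaries of the outermost clusters form a CLE$_\kappa$. For $\lambda>1/2$ there is only one cluster. In view of Donsker's theorem, one expects the loop soup of any centered random walk to produce the same ensembles.

For individual loops, convergence was proved on $\IZ^2$ by Lawler and Trujillo Ferreras \cite{LT}, whose coupling was extended to all polynomial scales by Qian \cite{Q}. Pang \cite{P} proved convergence of the macroscopic loops on a large class of planar graphs, including non-reversible ones. Clusters are more delicate, because loops that vanish in the limit may join clusters that do not.

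Van de Brug, Camia and Lis \cite{BCL} proved convergence of the clusters for simple random walk at mesh $1/N$, after removing the loops shorter than about $N^\theta$ steps, with $16/9<\theta<2$. Lupu \cite{Lu} proved convergence in the half-plane with all loops kept; see also \cite{ALS}. His proof rests on an exact formula coming from the metric graph Gaussian free field, and no such formula is known for non-reversible walks.

In this paper we treat general centered walks. An example is the walk on the directed triangular lattice whose steps are the three cube roots of unity. We allow every cut-off between a constant $n_0$ and $o(N^2)$. For simple random walk Lupu needs no cut-off, but we show that this is false for other walks, even symmetric ones with bounded steps. Our result follows from a criterion for arbitrary Poissonian ensembles of loops, which need not come from a Markov chain.

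The main difficulty is at $\lambda=1/2$. There the errors cannot be absorbed by raising the intensity, and the four-arm exponent has the borderline value $2$ (see \cite{GNQ}). We show that the errors at all scales can be paid for by deleting a few loops at a single microscopic scale.

Two questions remain open. We do not know whether finite variance suffices at $\lambda=1/2$, nor whether the cut-off can always be dropped when the edges of the walk do not cross.

\section{Definitions and main result}

A \emph{loop} is a continuous map $\gamma:[0,1]\to\IC$ with $\gamma(0)=\gamma(1)$, and $\gamma(0)$ is its \emph{root}. We write $\|\cdot\|$ for the supremum norm, $B(z,r)$ for an open disk and $|E|$ for the area of $E$. Loops and collections of loops are often identified with their ranges. The Brownian loop measure is
\[
\mu=\int_\IC\int_0^\infty\frac{1}{2\pi t^2}\,\mu^\sharp_{z,t}\,dt\,dz,
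\]
where $\mu^\sharp_{z,t}$ is the law of a Brownian bridge of duration $t$ from $z$ to $z$, reparametrized linearly by $[0,1]$. It is invariant under translations and dilations. Its restriction to the loops in $D$ is denoted by $\mu_D$. A \emph{soup} with intensity $\rho$ is a Poisson point process of loops with intensity measure $\rho$. Throughout, $D$ is a bounded simply connected domain and $\cL$ is a soup with intensity $\lambda\mu_D$.

We use the terminology of \cite{BCL}. For a bounded set $E$, $\Ext E$ is the unbounded component of $\IC\setminus\overline E$. Its complement is $\Hull E$ and its boundary is the \emph{outer boundary} $\ob E$. A compact set \emph{surrounds} the points in the bounded components of its complement. A \emph{chain} is a finite sequence of loops in which consecutive loops intersect as subsets of the plane. A \emph{subcluster} is a collection of loops any two of which are joined by a chain within the collection. A \emph{cluster} is a maximal subcluster, and it is \emph{outermost} if its hull lies in the hull of no other cluster. The \emph{carpet} is $D$ minus the interiors of the hulls of the outermost clusters. Finally, $d_H$ is the Hausdorff distance, and $d_H^*$ is the Hausdorff distance between collections of sets that it induces.

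Let $X$ be a random variable whose support generates a lattice $\Lambda\subset\IC$, with mean zero and identity covariance matrix. Every centered step distribution on $\IZ^2$ with finite, non-degenerate covariance takes this form after a linear map. The loop measure $\nu^X$ gives the polygonal loop with vertices $x_0,\dots,x_n=x_0$ in $\Lambda$ the mass
\[
\frac1n\prod_{i=1}^n\IP(X=x_i-x_{i-1}).
\]
Let $N$ run through a sequence of reals tending to infinity. From a soup with intensity $\lambda\nu^X$, keep the loops that lie in $ND$ and have at least $T_N$ steps, and scale them by $1/N$. Call the result $\cL_N$.

\begin{theorem}\label{main}
Let $\lambda\in(0,1/2]$. If $\lambda=1/2$, assume that $\IE|X|^{2+\delta}<\infty$ for some $\delta>0$. There exists $n_0$, depending only on $\lambda$ and the law of $X$, with the following property. For every $D$ and every sequence $T_N$ with $n_0\le T_N=o(N^2)$,
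\begin{itemize}
\item[(i)] the collection of hulls of the outermost clusters of $\cL_N$,
\item[(ii)] the collection of their outer boundaries, and
\item[(iii)] the carpet of $\cL_N$
\end{itemize}
converge jointly in distribution to those of $\cL$, with respect to $d_H^*$, $d_H^*$ and $d_H$. If $\lambda$ is small enough, depending on the law of $X$, one can take $n_0=1$.
\end{theorem}

Theorem 2.1 of \cite{BCL} is the case of simple random walk with $T_N$ of order $N^\theta$, $16/9<\theta<2$. Together with \cite{SW}, Theorem \ref{main} gives the following.

\begin{corollary}
Under the same assumptions, the outer boundaries of the outermost clusters of $\cL_N$ converge in distribution to $\mathrm{CLE}_\kappa$, where $\kappa\in(8/3,4]$ and $\lambda=(3\kappa-8)(6-\kappa)/4\kappa$.
\end{corollary}

The cut-off can neither be dropped nor be chosen independently of the walk.

\begin{proposition}\label{sharp}
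For every $\lambda\in(0,1/2]$ and $n\ge1$ there is a symmetric $X$ taking eight values for which (i), (ii) and (iii) all fail with $T_N=n$.
\end{proposition}

We now state the general criterion. Let $W(z,r)$ be the set of loops with root in $B(z,r)$ and diameter at least $r$.

\begin{definition}
Let $\eps:[1,\infty)\to(0,\infty)$ be non-increasing with limit $0$. A measure $\nu$ on loops is \emph{asymptotically Brownian with rate $\eps$} if there is a measure $\pi$ on pairs of loops $(\omega,\gamma)$, with marginals $\pi_1\le\nu$ and $\pi_2\le\mu$, such that
\begin{itemize}
\item[(A1)] $\diam\gamma\ge1$ and $\|\omega-\gamma\|\le\eps(\diam\gamma)\diam\gamma$ for $\pi$-a.e.\ pair;
\item[(A2)] $(\nu-\pi_1)(W(z,r))+(\mu-\pi_2)(W(z,r))\le\eps(r)$ for all $z\in\IC$, $r\ge1$.
\end{itemize}
We call $\omega$ and $\gamma$ \emph{partners}. The rate is \emph{polynomial} if $\eps(r)=O(r^{-\xi})$ for some $\xi>0$.
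\end{definition}

\begin{theorem}\label{general}
Let $\lambda\in(0,1/2]$ and let $\nu$ be asymptotically Brownian, with polynomial rate if $\lambda=1/2$. There exist $R,c_*>0$, which may be chosen the same for all $\lambda\le1/4$, with the following property. Let $\nu_N\le\nu$ satisfy
\begin{itemize}
\item[(a)] $\lambda\nu_N(\omega(0)\in B(z,R),\ \diam\omega<2R)\le c_*$ for all $z$ and $N$;
\item[(b)] $(\nu-\nu_N)(\omega(0)\in B(0,N/\eta),\ \diam\omega\ge\eta N)\to0$ for all $\eta>0$.
\end{itemize}
Let $\cL_N$ consist of the loops in $ND$ of a soup with intensity $\lambda\nu_N$, scaled by $1/N$. Then, for every $D$, the objects (i)--(iii) converge as in Theorem \ref{main}.
\end{theorem}

The proof is organized as follows. Connections in $\cL$ are made by finite chains, so they persist in $\cL_N$ by the results of \cite{BCL} recalled in Section \ref{sec:prelim}. As in \cite{Lu}, we exclude additional connections by bounding connection probabilities from above.

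To do so, in Section \ref{sec:compare} we replace $\mu$ by $\nu$ one scale at a time, in the manner of Lindeberg. The error at a given scale is controlled by the places where two clusters come close at that scale. Section \ref{sec:piv} shows that, at $\lambda=1/2$, such places are on average almost as numerous at the unit scale, so that deleting loops of unit size compensates for the error. The idea of comparing two derivatives through their pivotal points is due to Aizenman and Grimmett \cite{AG}. Section \ref{sec:walk} shows that $\nu^X$ is asymptotically Brownian, Section \ref{sec:sharp} contains the counterexamples, and Section \ref{sec:proof} completes the proof.

Constants $c,C>0$ may change from line to line. They are universal in Sections \ref{sec:prelim}--\ref{sec:compare} unless stated otherwise.

\section{Preliminary results}\label{sec:prelim}

The Brownian loop soup is conformally invariant, up to the roots and parametrizations of its loops \cite{LW}. For $\lambda\le1/2$ the following hold almost surely.
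\begin{itemize}
\item[(F1)] The closures of the clusters of $\cL$ are disjoint compact subsets of $D$. The outer boundaries of the outermost clusters form a CLE$_\kappa$. In particular they are simple loops, and any fixed point of $D$ is surrounded by one of them \cite{SW}.
\item[(F2)] For every $\delta>0$ there is $\eta>0$ such that every subcluster of diameter greater than $\delta$ contains a loop of diameter greater than $\eta$. Hence any family of disjoint subclusters of diameter greater than $\delta$ is finite \cite[Lemma 4.5]{BCL}.
\item[(F3)] Every cluster $G$ has finite subclusters $F$ for which $d_H(\Ext F,\Ext G)$ is arbitrarily small \cite[Theorem 4.1]{BCL}.
\item[(F4)] Let $F$ be a finite subcluster, and let $F_N$ be obtained by replacing each loop of $F$ by a loop converging to it uniformly. Then $F_N$ is a subcluster for large $N$, and $d_H(\Ext F_N,\Ext F)\to0$ \cite[Corollary 5.2 and Theorem 3.5]{BCL}.
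\end{itemize}
We need two further facts.
\begin{itemize}
\item[(F5)] Let $E_N,E$ be bounded sets with $d_H(E_N,E)\to0$. Suppose that, for every $\delta>0$, $\Ext E_N$ eventually lies in the $\delta$-neighborhood of $\Ext E$. Then the exteriors, hulls and outer boundaries converge in $d_H$ \cite[Proposition 3.6]{BCL}.
\item[(F6)] $\mu$-almost every loop that is a uniform limit of loops in $D$ lies in $D$.
\end{itemize}
To see (F6), note that immediately after hitting $\IC\setminus D$ a Brownian path encircles the hitting point in a way that is stable under small perturbations \cite[Lemma 5.5]{BCL}. Since $\IC\setminus D$ is connected and unbounded, all nearby paths hit it too.

A \emph{$(z,t)$-ring} is a loop at uniform distance less than $t/10$ from the loop $s\mapsto z+te^{2\pi is}$. It has diameter between $1.8t$ and $2.2t$, and it meets every connected set that joins $B(z,0.9t)$ to the complement of $B(z,1.1t)$. The set of $(z,t)$-rings has a $\mu$-measure $c_0>0$ that does not depend on $z$ or $t$.

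The next lemma is a variant of \cite[Lemma 6.5]{BCL}.

\begin{lemma}\label{miss}
Let $d>0$ and $0<u<1$, and let $K$ be compact and connected with $\diam K\ge4\sqrt u\,d$. Then, for every $z$,
\[
\mu\big(\gamma(0)\in B(z,2d),\ \diam\gamma\ge d,\ 0<\dist(\gamma,K)\le ud\big)\le Cu^{1/8}.
\]
\end{lemma}

\begin{proof}
By scaling, let $d=1$. Consider a bridge of duration $t$. By time reversal, at the cost of a factor $2$, it comes within $u$ of a point $k\in K$ before time $t/2$. Its law on $[0,3t/4]$ has density at most $4$ with respect to Brownian motion. Starting within $u$ of $k$, Brownian motion leaves $B(k,2\sqrt u)$ without hitting $K$ with probability at most $Cu^{1/4}$, by the Beurling estimate. It stays in this disk for time $t/4$ with probability at most $Cu/t$. So the last condition has probability at most $Cu^{1/4}(1+1/t)$.

The condition $\diam\gamma\ge1$ has probability at most $C\min(1,t^5)$. Integrating the geometric mean of the two bounds against $dt/t^2$ proves the lemma.
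\end{proof}

Let $U,V$ be disjoint compact connected sets. We write $U\conn V$ if some chain meets both. For a finite collection of loops $\cC$, let $K=K(\cC)$ be the union of $U$ and the clusters that meet $U$. Define $A=A(\cC)$ in the same way from $V$. Thus $U\conn V$ if and only if $K\cap A\ne\emptyset$. For a signed measure $\rho$, let $\rho(K,A)$ be the mass of the loops that meet both $K$ and $A$.

We use the Mecke formula, Russo's formula and the Harris--FKG inequality for Poisson processes \cite[Chapters 4, 19 and 20]{LP}. Let $\rho_0,\rho_1$ be finite, and let $\IP_t$ be the law of the soup with intensity $(1-t)\rho_0+t\rho_1$. Russo's formula reads
\begin{equation}\label{russo}
\frac{d}{dt}\IP_t(U\conn V)=\IE_t\big[(\rho_1-\rho_0)(K,A);\ K\cap A=\emptyset\big].
\end{equation}
We also use the \emph{Markov property} of a soup with intensity $\rho$. Given the clusters that meet a fixed compact set, the other loops form a soup whose intensity is $\rho$ restricted to the loops avoiding that set and those clusters. This follows by revealing the loops that meet the set, then those that meet these loops, and so on.

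\section{Pivotal points at different scales}\label{sec:piv}

Let $\cC$ be a soup with finite intensity $\rho$. If $K\cap A=\emptyset$, put
\[
\Piv_r=\{y:\dist(y,K)\le r,\ \dist(y,A)\le r\},
\]
and otherwise put $\Piv_r=\emptyset$. Let $P_r(y)=\IP(y\in\Piv_r)$. The main result of this section requires only a lower bound on $\rho$.

\begin{proposition}\label{exchange}
There is $C_0\ge1$, and for every $\alpha>0$ there are $C_\alpha$ and $\theta\in(0,1)$, such that the following holds. Let $r>1$ and $\diam U,\diam V>r$. Suppose that $\rho\ge\frac12(1-\theta)\mu$ on the loops in $B(z,C_0r)$ with diameter in $[\theta,r/8]$. Then
\[
P_r(z)\le C_\alpha r^\alpha\int_{B(z,C_0r)}P_1(y)\,dy.
\]
\end{proposition}

Let $G_O$ denote the Green function, that is, the expected occupation density, of Brownian motion in a domain $O$. The next lemma is where the value $1/2$ enters. What matters is that the bound is linear in $G_O$.

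\begin{lemma}\label{green}
There is $c>0$, and for every $g\in(0,1)$ there is $\theta_0\in(0,1)$, such that the following holds. Let $O$ be a bounded simply connected domain and let $w,y\in O$ satisfy $g\le G_O(w,y)\le1$. Consider a soup with intensity $\frac12(1-\theta_0)\mu_O$, restricted to loops of diameter at least $\theta_0\dist(w,\partial O)$. With probability at least $cG_O(w,y)$, it has a finite subcluster surrounding both $w$ and $y$.
\end{lemma}

\begin{proof}
First take a soup with intensity $\frac12\mu$ in the unit disk, with Green function $G$. Let $Q(x,x')$ be the probability that one of its CLE$_4$ loops surrounds both $x$ and $x'$.

We use the coupling of Miller and Sheffield (see \cite[Sections 1.2 and 4]{ASW}). For a certain constant $H>0$, a Gaussian free field in the disk is obtained by placing inside each CLE$_4$ loop an independent zero-boundary field plus $\pm H$, with independent fair signs. Taking covariances, and using that Green functions increase with the domain, we get $G\le(H^2+G)Q$ almost everywhere. By (F1) and dominated convergence, $Q$ is continuous. Hence
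\[
Q(0,x)\ge G(0,x)/(H^2+1)
\]
on the compact set $I=\{x:g\le G(0,x)\le1\}$.

Let $E_{x,n}$ be the event that $0$ and $x$ are surrounded by a subcluster of at most $n$ loops, each lying in $B(0,1-1/n)$ and having diameter at least $1/n$. By (F3), and because fixed points lie on no loop, $\IP(E_{x,n})$ increases to a limit that is at least $Q(0,x)$. By Fatou's lemma it is lower semicontinuous in $x$. By compactness there is $n=n(g)$ such that $\IP(E_{x,n})>G(0,x)/(2H^2+2)$ for all $x\in I$.

Now map the disk conformally onto $O$, sending $0$ to $w$. The preimage of $y$ lies in $I$. By the Koebe distortion theorem, the images of the loops above have diameter at least $\theta_0\dist(w,\partial O)$ if $\theta_0=\theta_0(n)$ is small. We also take $\theta_0\le1/(2n)$. If each loop is deleted with probability $\theta_0$, the subcluster then survives with probability at least $1/2$.
\end{proof}

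\begin{lemma}\label{onestep}
There is $C_1\ge1$, and for every $M\ge2$ there is $\theta\in(0,1)$, such that the following holds. Let $\diam U,\diam V>r$, and suppose that $\rho\ge\frac12(1-\theta)\mu$ on the loops in $B(z,C_1r)$ with diameter in $[\theta r,r/8]$. Then
\[
P_r(z)\le C_1(\log M)\,(M/r)^2\int_{B(z,C_1r)}P_{r/M}(y)\,dy.
\]
\end{lemma}

\begin{proof}
By scaling, let $r=1$. We take $C_1\ge10^5$ and write $B_z=B(z,10^5)$.

On the event $z\in\Piv_1$, choose $(k,a)\in K\times A$ minimizing $|k-a|+10^{-4}|k-z|$, and put $s=|k-a|$. Then $0<s<3$ and $|k-z|<3\cdot10^4$. Minimality gives
\begin{equation}\label{free}
B(k,s)\cap A=\emptyset,\qquad B(a,0.9998s)\cap K=\emptyset .
\end{equation}
For the second statement, note that any $k'\in K\cap B(a,s)$ satisfies $|k'-a|\ge s-10^{-4}|k'-k|$ and $|k'-k|\le2s$.

If $s\le1/(2M)$, then $B(a,1/(2M))\subset\Piv_{1/M}$. This case therefore has probability at most $CM^2\int_{B_z}P_{1/M}$. It remains to bound the probability of $E=\{z\in\Piv_1,\ s>1/(2M)\}$.

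Condition on the clusters that meet $U\cup V$, and suppose that $E$ occurs. We call the other loops \emph{fresh}. By the Markov property they form a soup with intensity $\rho$ restricted to the loops avoiding $K\cup A$. We will add one loop that attaches to $K$ a subcluster of fresh loops coming very close to $A$.

\textbf{Step 1: points near $A$.} Put
\[
h=s/1000,\qquad u=10^{-5}/M\le h/50,\qquad w=a+0.0005(k-a).
\]
Let $O$ be the component of $B(a,h)\setminus A$ containing $w$. It is simply connected because $A$ is connected and leaves $B(a,h)$. By \eqref{free}, it contains $B(w,h/2)$ and avoids $K$.

With probability at least $c$, Brownian motion from $w$ encircles $a$, and hence hits $A$, before leaving $B(a,3h/4)$. So with probability at least $c$ it reaches a point of $B(a,3h/4)$ at distance $u/2$ from $A$ before leaving $O$. From there it needs expected time $cu^2$ to move a distance $u/4$. Thus the integral of $G_O(w,\cdot)$ over $\{y\in O:\dist(y,A)\le u\}$ is at least $2g$, where $g=c'u^2$ for a universal $c'\in(0,1)$.

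On this set $G_O(w,y)\le\pi^{-1}\log8<1$, because $|y-w|\ge h/4$ and $O\subset B(w,2h)$. Let $Y$ be the subset on which $G_O(w,y)\ge g$. Since $|O|<1$,
\begin{equation}\label{mass}
\int_YG_O(w,y)\,dy\ge g\ge cM^{-2}.
\end{equation}
Note that $g$ depends only on $M$.

\textbf{Step 2: the connection.} Divide the segment from $w$ to $a+0.995(k-a)$ into $5000$ equal parts. Around each of the $5001$ division points, ask for a fresh ring of radius $h/5$. By \eqref{free}, all such rings avoid $K\cup A$. Consecutive rings intersect, so together they form a chain $\Gamma$. For $y\in Y$, ask also for a finite subcluster $F$ of fresh loops in $O$ that surrounds $w$ and $y$.

The rings, and the loops used in Lemma \ref{green}, have diameters between a positive constant depending on $M$ and $1/8$. Take $\theta\le\theta_0$ smaller than that constant. By Lemma \ref{green} and the Harris--FKG inequality, $\Gamma$ and $F$ both exist with conditional probability at least $cG_O(w,y)$, where $c$ does not depend on $M$.

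Since $F$ surrounds $y$ but no point outside $O$, it meets the segment from $y$ to a nearest point of $A$. In particular $\dist(y,F)\le u$ and $F\not\subset B(w,h/4)$. The first ring of $\Gamma$ lies in $B(w,h/4)$ and, like $F$, surrounds $w$. Hence it either meets $F$ or is surrounded by $F$. Since $\Gamma$ leaves $B(a,h)$, it meets $F$ in both cases.

Let $\gamma$ be any $(k,0.015s)$-ring. These rings have $\rho$-measure at least $c$. Each of them meets $K$ and $\Gamma$ and avoids $A$. Adding $\gamma$ therefore leaves $A$ unchanged and attaches $F$ to $K$, so that $y\in\Piv_{1/M}(\cC+\gamma)$. Moreover $\dist(y,\gamma)\le0.9875s$ and $0.9988s\le\dist(y,K)\le1.001s$. In particular,
\begin{equation}\label{good}
\begin{gathered}
y\in B_z\cap\Piv_{1/M}(\cC+\gamma),\qquad\gamma\cap K(\cC)\ne\emptyset,\\
\dist(y,\gamma)\le0.99\dist(y,K(\cC)),\qquad\frac1{3M}\le\dist(y,K(\cC))\le4.
\end{gathered}
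\end{equation}
Call any triple $(\cC,\gamma,y)$ satisfying \eqref{good} \emph{good}. By \eqref{mass},
\begin{equation}\label{lower}
cM^{-2}\,\IP(E)\le\IE\iint\mathbf 1\{(\cC,\gamma,y)\text{ is good}\}\,\rho(d\gamma)\,dy .
\end{equation}

\textbf{Step 3: counting.} By the Mecke formula, the right side of \eqref{lower} equals
\[
\int\IE\,\#\{\gamma\in\cC:(\cC-\gamma,\gamma,y)\text{ is good}\}\,dy.
\]
The set being counted is empty unless $y\in B_z\cap\Piv_{1/M}(\cC)$. Let $\gamma,\gamma'$ be two of its elements. Both are connected to $U$ in $\cC$. A shortest chain from $U$ to one of them, say $\gamma'$, does not use the other. Then $\gamma'\subset K(\cC-\gamma)$, and so
\[
\dist(y,K(\cC-\gamma))\le\dist(y,\gamma')\le0.99\dist(y,K(\cC-\gamma')).
\]
The numbers $\dist(y,K(\cC-\gamma))$ thus differ from each other by a factor of at least $1/0.99$. They lie in $[1/(3M),4]$, so there are at most $C\log M$ of them. Hence $\IP(E)\le CM^2(\log M)\int_{B_z}P_{1/M}$.
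\end{proof}

\begin{proof}[Proof of Proposition \ref{exchange}]
Choose $M\ge2$ such that $\pi C_1^3\log M\le M^\alpha$. Take $\theta$ from Lemma \ref{onestep} and put $C_0=2C_1$. Let $j$ be the least integer for which $r_j=rM^{-j}\le1$. Applying the lemma $j$ times and using Fubini's theorem, we obtain
\[
P_r(z)\le(\pi C_1^3\log M)^j\,r_j^{-2}\int_{B(z,C_0r)}P_{r_j}\le(Mr)^\alpha M^2\int_{B(z,C_0r)}P_1.\qedhere
\]
\end{proof}

\section{Comparison of connection probabilities}\label{sec:compare}

In this section $\lambda$, $\nu$, $\nu_N$ and $\cL_N$ are as in Theorem \ref{general}, and we determine $R$ and $c_*$. After multiplying $N$ by a constant, we may assume that $D\subset B(0,1)$. Fix disjoint closed disks $U,V\subset B(0,2)$.

\begin{proposition}\label{upper}
There are $R$ and $c_*$, independent of $D$, $U$ and $V$, and the same for all $\lambda\le1/4$, such that condition (a) implies the following.
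\begin{itemize}
\item[(i)] If $V'$ is a closed disk, disjoint from $U$, with $V$ in its interior, then
$\limsup_N\IP(U\conn V\text{ in }\cL_N)\le\IP(U\conn V'\text{ in }\cL)$.
\item[(ii)] $\lim_{\eta\to0}\limsup_N\IP(U\conn V\text{ by loops of $\cL_N$ of diameter}\le\eta/2)=0$.
\end{itemize}
\end{proposition}

Let $\cL'$ be a soup independent of $\cL$ with intensity $\frac12\mu_{B(0,3)}-\lambda\mu_D$. For $\eta\in(0,1)$, let $\mathcal M^\eta$ consist of the loops of $\cL\cup\cL'$ with diameter at most $\eta$.

\begin{lemma}\label{replace}
For suitable $R$ and $c_*$ as above, and every $\eta\in(0,1)$, the upper limit in (i) is at most $\IP(U\conn V\text{ in }\cL\cup\mathcal M^\eta)$. The upper limit in (ii) is at most $\IP(U\conn V\text{ in }\mathcal M^\eta)$.
\end{lemma}

\begin{proof}
We work before rescaling, so that $K$ and $A$ are built from $NU$ and $NV$. Let $\mathcal S$ be the set of loops in $B(0,3N)$ of diameter at most $\eta N$. For (i) put $\mathcal R=\mathcal S\cup\{\gamma\subset ND\}$, and for (ii) put $\mathcal R=\mathcal S$. The Brownian soup in the statement has intensity
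\[
\rho^{\mathrm B}=\tfrac12\mu|_{\mathcal S}+\lambda\mu|_{\mathcal R\setminus\mathcal S}.
\]

Let $R\ge8$ be a power of $2$ so large that $t\eps(t)\le R/10$ for $1\le t\le R$. It will be increased below, and we set $c_*=\eps(R)^{1/8}$. The letter $d$ ranges over the powers of $2$ in $[R,2N]$. Let $\mathcal R_d$ be the set of loops in $\mathcal R$ with diameter in $[d,2d)$, and let $\beta_d=\lambda\mu|_{\mathcal R_d}$. Let $\sigma_d$ be the restriction to the loops in $ND$ of the sum of
\begin{itemize}
\item the first marginal of $\lambda\pi|_{\{\gamma\in\mathcal R_d\}}$;
\item $\lambda(\nu-\pi_1)$ restricted to diameters in $[d,2d)$;
\item for $d=R$ only, $\lambda\nu_N$ restricted to diameters below $2R$.
\end{itemize}
All these measures are finite.

The sum $\sum_d\sigma_d$ dominates the intensity of the discrete loops under consideration, except for those whose partner $\gamma$ has $\diam\gamma\ge R$ and $\gamma\notin\mathcal R$. In case (ii) there are no exceptions, by (A1). In case (i), $\gamma/N$ lies in $B(0,3)$, has diameter greater than $\eta$, does not lie in $D$, and is within $3\eps(\eta N)$ of a loop in $D$. By (F6), the total mass of the exceptions tends to $0$. It therefore suffices to compare $\sum_d\sigma_d$ with $\rho^{\mathrm B}$.

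\textbf{Step 1: two deterministic bounds.} Suppose that $K\cap A=\emptyset$. Then $(\sigma_d-\beta_d)(K,A)$ is at most the mass of those loops $\omega$ counted by $\sigma_d$ which meet both $K$ and $A$, and which either come from the last two terms or have a partner that misses $K$ or $A$. Such a partner passes within $2\eps(d)d$ of the set it misses.

If such an $\omega$ has its root in $B(z,d)$, then $z\in\Piv_{4d}\cap B(0,N+d)$. For each $z$, the mass of these loops is at most $C\eps(d)^{1/8}$, by Lemma \ref{miss}, (A2) and (a). Lemma \ref{miss} applies for large $N$ because $\max_d d\sqrt{\eps(d)}=o(N)$. Integrating over $z$ gives
\begin{equation}\label{error}
(\sigma_d-\beta_d)(K,A)\le C\eps(d)^{1/8}d^{-2}\,|\Piv_{4d}\cap B(0,N+d)|.
\end{equation}

Let $\mathcal B_r$ be the set of all $(z,2r)$-rings with $z\in B(0,2N)$, and suppose that $\diam K,\diam A>5r$. If $z\in\Piv_r$, then every $(z,2r)$-ring meets both $K$ and $A$. The points $z$ for which a given loop is a $(z,2r)$-ring have area at most $r^2$. Hence
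\begin{equation}\label{gain}
\mu|_{\mathcal B_r}(K,A)\ge c_0r^{-2}\,|\Piv_r\cap B(0,2N)|.
\end{equation}

Put $\eta'=\min(\eta,\diam U,\diam V)/(100C_0)$. Call $d$ \emph{small} if $d\le\eta'N$, and \emph{large} otherwise. The number of large $d$ is bounded in $N$. For each of them, the right side of \eqref{error} tends to $0$ as $N\to\infty$, uniformly in $K$ and $A$.

\textbf{Step 2: $\lambda<1/2$.} For small $d$, the sets $\mathcal B_{4d}$ are disjoint subsets of $\mathcal S$. Thus
\[
\rho_0:=\sum_d\beta_d+(\tfrac12-\lambda)\sum_{d\text{ small}}\mu|_{\mathcal B_{4d}}\le\rho^{\mathrm B}.
\]
Choose $R$ such that $C\eps(R)^{1/8}\le c_0(\frac12-\lambda)/16$, with $C$ from \eqref{error}. One choice works for all $\lambda\le1/4$. Let $\rho_1=\sum_d\sigma_d$. By \eqref{error} and \eqref{gain}, $(\rho_1-\rho_0)(K,A)\le o(1)$ uniformly, and \eqref{russo} gives the claim.

\textbf{Step 3: $\lambda=1/2$.} Let $\eps(r)=O(r^{-\xi})$, and take $C_\alpha$ and $\theta$ from Proposition \ref{exchange} with $\alpha=\xi/16$. Put $t_d=C'\eps(d)^{1/8}d^\alpha$ for small $d$ and $t_d=0$ for large $d$. The constant $C'$ depends only on $\alpha$ and is specified below. Choose $R$ so large that $\sum_dt_d\le\theta/2$ for all $N$. For powers of two $m\ge R$, define
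\[
\rho^{(m)}=\sum_{d\ge m}\big(\sigma_d-t_d\,\mu|_{\mathcal B_1}\big)+\sum_{d<m}\beta_d+\tfrac12\mu|_{\mathcal S\cap\{\theta\le\diam<R\}}.
\]
The loops of $\mathcal B_1$ occur in the last term. So these are finite positive measures, and $\rho^{(R)}\ge\sum_d\sigma_d$. Also $\rho^{(m)}\le\rho^{\mathrm B}$ for $m>2N$.

We pass from $\rho^{(2d)}$ to $\rho^{(d)}$ by linear interpolation. The difference is
\[
\rho^{(d)}-\rho^{(2d)}=\sigma_d-\beta_d-t_d\,\mu|_{\mathcal B_1}.
\]
For large $d$, the connection probability increases by at most $o(1)$.

Let $d$ be small. Every intermediate intensity is at least $\frac12(1-\theta)\mu$ on the loops of $\mathcal S$ with diameter in $[\theta,d)$. Hence Proposition \ref{exchange} applies with $r=4d$ at every $z\in B(0,N+d)$. Together with \eqref{error} and Fubini's theorem, it gives
\[
\IE\big[(\sigma_d-\beta_d)(K,A);\ K\cap A=\emptyset\big]\le C''\eps(d)^{1/8}d^\alpha\int_{B(0,2N)}P_1,
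\]
where $C''$ depends only on $\alpha$. By \eqref{gain},
\[
\IE\big[t_d\,\mu|_{\mathcal B_1}(K,A);\ K\cap A=\emptyset\big]\ge c_0t_d\int_{B(0,2N)}P_1 .
\]
With $C'=C''/c_0$, the derivative \eqref{russo} is non-positive. Summing over $d$ proves the claim.
\end{proof}

\begin{lemma}\label{continuity}
With $V'$ as in Proposition \ref{upper},
\[
\lim_{\eta\to0}\IP(U\conn V\text{ in }\cL\cup\mathcal M^\eta)\le\IP(U\conn V'\text{ in }\cL).
\]
\end{lemma}

\begin{proof}
Let $K$ be the union of $U$ and the closures of the clusters of $\cL$ that meet $U$. By (F1) and (F2), $K$ is compact and connected, and every loop of $\cL$ either lies in $K$ or avoids it. By the Markov property, given $K$, the loops of $\cL\cup\cL'$ that avoid $K$ form a soup $\cL''$ with intensity $\frac12\mu_{B(0,3)\setminus K}$.

If $K$ meets $V$, then $U\conn V'$ in $\cL$. So suppose that $K\cap V=\emptyset$ and that $U\conn V$ in $\cL\cup\mathcal M^\eta$ for every $\eta$. We show that this has probability zero.

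In a chain from $U$ to $V$, the last loop that meets $K$ cannot lie in $K$, so it has diameter at most $\eta$. Letting $\eta\to0$, we find $p\in K$ such that chains of $\cL''$ join $V$ to points arbitrarily close to $p$. Take a disk $B\subset B(0,3)$ with rational center and radius such that $p\in B$, $B\cap V=\emptyset$ and $K\not\subset B$. Choose $t$ with $B(p,2t)\subset B$. Then choose $t'<t$ such that the finitely many loops of $\cL''$ with diameter at least $t$ avoid $B(p,t')$.

Stop each chain at its first loop that leaves $B(p,t')$. The stopped chains lie in $B$. Hence the loops of $\cL''$ in $B$ form clusters of diameter at least $t'/2$ arbitrarily close to $p$. By (F2) there are finitely many such clusters, so one of them has $p$ in its closure. On the other hand, every component of $B\setminus K$ is simply connected. By (F1), applied to these countably many domains, almost surely no such cluster accumulates on $K$.
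\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
Part (i) follows from Lemmas \ref{replace} and \ref{continuity}. Part (ii) follows from Lemma \ref{replace} and from (F2) applied to $\cL\cup\cL'$.
\end{proof}

\section{Matching random walk loops with Brownian loops}\label{sec:walk}

In this section constants may depend on the law of $X$. We prove the following.

\begin{proposition}\label{walk}
The measure $\nu^X$ is asymptotically Brownian. The rate is polynomial if $\IE|X|^{2+\delta}<\infty$ for some $\delta\in(0,1]$.
\end{proposition}

We pair loops by root and duration, as in \cite{LT}. A crude coupling of bridges replaces the strong approximation used there.

Let $S$ be the walk started at $0$, with transition probabilities $p_n$, and let $g_n(x)=e^{-|x|^2/2n}/(2\pi n)$. Let $\Lambda_0$ be the lattice generated by the differences of points in the support of $X$. Let $v$ be its covolume and $q$ its index in $\Lambda$. Then $S_n$ lies in a deterministic coset of $\Lambda_0$, which is $\Lambda_0$ itself exactly when $q$ divides $n$. On this coset the local central limit theorem gives
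\begin{equation}\label{lclt}
|p_n(x)/v-g_n(x)|\le\zeta(n)/n,
\end{equation}
where $\zeta$ decreases to $0$.

Under the moment condition one can take $\zeta(n)=Cn^{-\delta/2}$. This follows by Fourier inversion, because on a centered fundamental cell of the dual lattice the characteristic function satisfies $|\varphi(y)|\le e^{-c|y|^2}$ and $|\varphi(y)-e^{-|y|^2/2}|\le C|y|^{2+\delta}$. We may assume that $\zeta(n)\ge n^{-1/2}$.

\begin{lemma}\label{tail}
For every $n\ge1$ and $r>0$, the loops with $n$ steps, a given root and diameter at least $r$ have $\nu^X$-measure at most $Cr^{-4}$.
\end{lemma}

\begin{proof}
Say that a path \emph{moves twice} if it has displacement at least $r/8$ on each of two non-overlapping time intervals. By Kolmogorov's inequality and the strong Markov property, a walk of at most $n$ steps does so with probability at most $C(n/r^2)^2$.

Cut a loop of diameter at least $r$ into three arcs of at least $\lfloor n/3\rfloor$ steps each, and delete an arc of least diameter. We claim that the remaining path moves twice. This is clear if the deleted arc has diameter at least $r/8$. Otherwise, the remaining path reaches distance $r/2$ from its starting point and returns to within $r/8$ of it.

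Given the other increments, the deleted arc closes the loop with probability at most $C/n$, by \eqref{lclt}. The measure is therefore at most $Cn^{-2}(n/r^2)^2$.
\end{proof}

\begin{lemma}\label{bridge}
There is a sequence $b_n$ decreasing to $0$ with the following property. For large multiples $n$ of $q$, the walk bridge $\omega$ of $n$ steps and the Brownian bridge $\gamma$ of duration $n$, both from $0$ to $0$, can be coupled so that
\[
\IP(\|\omega-\gamma\|>b_n\sqrt n)\le b_n.
\]
Under the moment condition, $b_n$ decays polynomially.
\end{lemma}

\begin{proof}
Divide the time interval into $m\ge4$ blocks with integer lengths $l_i\in[n/2m,2n/m]$. The positions of the Brownian bridge at the division points have density
\[
g_n(0)^{-1}\prod_{i=1}^mg_{l_i}(y_i-y_{i-1}),\qquad y_0=y_m=0.
\]
Add independent uniform points of a cell of $\Lambda_0$ to the corresponding positions of the walk bridge. The resulting density has the same form, with $p/v$ evaluated at the associated lattice points in place of $g$.

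Put $\zeta=\zeta(n/2m)$. By \eqref{lclt} and the bound $|\nabla g_l|\le Cl^{-3/2}$, corresponding factors differ by at most $C\zeta/l_i$. For $i<m$ both factors are probability densities in $y_i$. Their $L^1$ distance is therefore at most $2\int\min(g_{l_i},C\zeta/l_i)\le C\sqrt\zeta$. The last factor divided by the normalization is at most $Cm$, and its two versions differ by at most $Cm\zeta$. So the total variation distance is at most $Cm^2\sqrt\zeta$. Outside an event of this probability, the bridges can be coupled to be within $C$ of each other at all division points.

By \eqref{lclt}, the law of the increments in one block has bounded density with respect to their unconditioned law. Under the moment condition, $\IE\max_{j\le l}|S_j|^{2+\delta}\le Cl^{1+\delta/2}$. The probability that some block has diameter greater than $m^{-\delta/12}\sqrt n$ is then at most $Cm^{-\delta/4}$. The same holds for the Brownian bridge, and the choice $m=\lfloor n^{\delta/20}\rfloor$ gives a polynomial rate.

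With finite variance only, use the threshold $m^{-1/12}\sqrt n$ and Donsker's theorem, letting first $n\to\infty$ and then $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{walk}]
Tile the plane by translates of a bounded cell of $\Lambda$. For $x\in\Lambda$ and $n$ a multiple of $q$, consider the walk loops of $n$ steps rooted at $x$. Consider also the Brownian loops rooted in the cell of $x$ with duration in $[n,n+q)$. Both families have mass $(1+O(\zeta(n)))\,v/(2\pi n^2)$.

Couple their normalized laws by Lemma \ref{bridge}, shifting and dilating the Brownian bridge to give it the required root and duration. After enlarging $b_n$, the bound of that lemma still holds, and $b_n\ge\zeta(n)$. Weight the coupling by the smaller of the two masses, and keep only the pairs with
\[
\|\omega-\gamma\|\le b_n\sqrt n,\qquad\sqrt{b_nn}\le\diam\gamma\le n.
\]
Let $\pi$ be the sum of these measures over all $x$ and all large $n$. Then (A1) holds with $\eps(r)=\sqrt{b_{\lceil r\rceil}}$.

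The condition on the diameter fails with probability at most $Cb_n$. So for each $(x,n)$ the unpaired mass is at most $Cb_nn^{-2}$. The bound of Lemma \ref{tail} also holds for each Brownian family, including the one with durations in $(0,q)$. Put $\tau=2\sqrt{b_{\lceil r\rceil}}$, so that $\tau\ge1/r$. Splitting the sum at $n=\tau r^2$, we bound the left side of (A2) by
\[
Cr^2\Big(r^{-4}+\sum_{n\ge1}\min(b_nn^{-2},r^{-4})\Big)\le C\tau+Cb_{\lceil r\rceil}/\tau\le C\sqrt{b_{\lceil r\rceil}}.\qedhere
\]
\end{proof}

\section{Two counterexamples}\label{sec:sharp}

Let $\lambda\le1/2$ and $t>0$. Then, with positive probability,
\begin{equation}\label{small}
\text{all clusters of $\cL$ have diameter at most }t/4.
\end{equation}
Indeed, by (F2), for small $\eta$ the loops of diameter at most $\eta$ have this property with positive probability. Independently, there are no larger loops with positive probability.

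\begin{proof}[Proof of Proposition \ref{sharp}]
Let $X$ be uniform on $\{\pm1,\pm i,\pm4j,\pm4ji\}$, where $j$ is a large integer. Its covariance matrix is scalar, and we omit the normalizing dilation. Every horizontal or vertical lattice segment of length $4j$ is the range of a loop that runs back and forth along it in $2n$ steps. These loops are present independently, each with a probability $p>0$ that depends on $\lambda$ and $n$ but not on $j$.

Partition $\IZ^2$ into $j\times j$ squares. Call a square \emph{open} if it contains the midpoint of a present horizontal segment and that of a present vertical segment. Squares are open independently, with probability at least $1-2(1-p)^{j^2}$. A horizontal and a vertical segment intersect whenever their midpoints lie in the same square or in adjacent squares.

Fix $j$ large and a disk $B(x,3t)\subset D$. By the Peierls argument, with probability tending to $1$ there is a circuit of open squares around $Nx$ in $N(B(x,2t)\setminus B(x,t))$. A cluster of $\cL_N$ then surrounds $B(x,t/2)$. Some outermost hull and its boundary then have diameter at least $t$, and the carpet is at distance at least $t/2$ from $x$. The supremum of the diameters is continuous for $d_H^*$, and the distance from $x$ is continuous for $d_H$. So each of (i)--(iii) would contradict \eqref{small}.
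\end{proof}

\begin{remark}
At $\lambda=1/2$, Theorem \ref{general} is false without an assumption on the rate. Let $D$ be the unit disk. A soup with intensity $\frac12(1+1/j)\mu_D$ has a single cluster \cite{SW}. So there is $\eta_j>0$ such that, with probability at least $1-1/j$, its loops of diameter at least $\eta_j$ contain a chain of diameter greater than $1$.

Choose an increasing sequence $N_j\ge j/\eta_j$, and a bounded function $f$ decreasing to $0$ with $f\ge1/j$ on $[0,2N_j]$. Then $(1+f(\diam\gamma))\mu(d\gamma)$ is asymptotically Brownian. By \eqref{small}, convergence fails along $N_j$ for every fixed cut-off on the diameter.
\end{remark}

\section{Proof of main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{general}]
Assume that $D\subset B(0,1)$, and take $R$ and $c_*$ from Proposition \ref{upper}.

Take a Poisson process of pairs with intensity $\lambda\pi$, and add independent unpaired loops to obtain soups with intensities $\lambda\nu$ and $\lambda\mu$. Thin the first to intensity $\lambda\nu_N$. Then scale both by $1/N$ and keep the loops in $D$. This couples $\cL_N$ with $\cL$, and we may use the same $\cL$ for all $N$.

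By (A1), (A2), (b) and (F6), for every $\eta>0$ the following holds with probability tending to $1$. Every $\gamma\in\cL$ of diameter at least $\eta$ has a partner $\gamma_N\in\cL_N$, with $\|\gamma_N-\gamma\|=o(1)$. Moreover, every loop of $\cL_N$ of diameter at least $2\eta$ is such a partner.

We prove convergence in probability in this coupling. We may therefore pass to subsequences, and we do so whenever we need to turn countably many convergences in probability into almost sure ones.

\textbf{Step 1: no additional connections.} Fix two distinct rational points of $B(0,1)$. For small $t$, let $U_t,V_t$ be the closed disks of radius $t$ around them, and put $f(t)=\IP(U_t\conn V_t\text{ in }\cL)$. Suppose that the monotone function $f$ is continuous at $t$. Proposition \ref{upper}(i) gives
\[
\limsup_N\IP(U_t\conn V_t\text{ in }\cL_N)\le f(t).
\]
By (F4), if $U_{t'}\conn V_{t'}$ in $\cL$ for some $t'<t$, then $U_t\conn V_t$ in $\cL_N$ for large $N$. The former event has probability $f(t)$. Hence
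\begin{equation}\label{same}
\mathbf 1\{U_t\conn V_t\text{ in }\cL_N\}\to\mathbf 1\{U_t\conn V_t\text{ in }\cL\}
\end{equation}
in probability. We may assume that \eqref{same} holds almost surely, for all pairs of rational points and a sequence of radii tending to $0$.

\textbf{Step 2: each Brownian cluster is a limit.} For a cluster $G$ of $\cL$, let $\gamma$ be its largest loop, and let $G_N$ be the cluster of $\gamma_N$ in $\cL_N$. By (F4), the partners of any finite subcluster of $G$ eventually belong to $G_N$. So every subsequential Hausdorff limit of $G_N$ contains $\overline G$.

Suppose that such a limit contains a point $x\notin\overline G$, and take $p\in\gamma$. By \eqref{same}, there are clusters of $\cL$ that come arbitrarily close to both $p$ and $x$. By (F2), one of them has both points in its closure. By (F1) it is $G$, which is a contradiction. Thus $d_H(G_N,G)\to0$.

By (F3) and (F4), for every $\delta>0$ the set $\Ext G_N$ eventually lies in the $\delta$-neighborhood of $\Ext G$. By (F5), the exterior, hull and outer boundary of $G_N$ converge to those of $G$.

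\textbf{Step 3: there are no other large clusters.} Fix $\delta>0$. Every cluster of diameter greater than $\delta$ connects one of finitely many pairs of disjoint disks. By Proposition \ref{upper}(ii), if $\eta$ is small and $N$ is large, then with probability close to $1$ every such cluster of $\cL_N$ contains a loop of diameter greater than $\eta/2$. That loop is the partner of one of finitely many loops of $\cL$.

By Step 2, with probability tending to $1$, every cluster of $\cL_N$ of diameter greater than $\delta$ therefore equals $G_N$ for some $G$ with $\diam G>\delta/2$. We may assume that almost surely, for every $\delta$, this holds for all large $N$. The rest of the argument is deterministic.

\textbf{Step 4: outermost clusters correspond.} Suppose that $G$ is not outermost, say $\Hull G\subset\Hull G'$ with $G'\ne G$. By (F1), $G$ is at positive distance from $\Ext G'$. By Step 2, eventually $G_N\ne G'_N$ and $G_N\subset\Hull G'_N$. So $G_N$ is eventually not outermost.

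Conversely, suppose that $G_N$ fails to be outermost for infinitely many $N$. By Step 3 and (F2), there is a fixed $G'\ne G$ such that $\Hull G_N\subset\Hull G'_N$ infinitely often. Then $\Hull G\subset\Hull G'$, so $G$ is not outermost.

\textbf{Step 5: small clusters and the carpet.} Let $\Upsilon$ be $\overline D$ minus the interiors of the outermost hulls of $\cL$, and fix $\delta>0$. The outermost hulls of diameter greater than $\delta$ are finitely many disjoint closed Jordan domains in $D$, and the union of all outermost hulls is dense in $D$. Hence every neighborhood of a point of $\Upsilon$ meets an outermost hull of diameter at most $\delta$. By compactness, there is a finite family $\mathcal F$ of outermost clusters of diameter at most $\delta$ whose outer boundaries come within $\delta$ of every point of $\Upsilon$.

Let $\mathcal G$ consist of $\mathcal F$ and the outermost clusters of diameter greater than $\delta/2$. For large $N$ and all $G\in\mathcal G$, the cluster $G_N$ is outermost, and its exterior, hull and outer boundary are within $\delta$ of those of $G$. Every outermost cluster of $\cL_N$ of diameter greater than $\delta$ is of this form.

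We claim that every point $x$ of the carpet of $\cL_N$ is within $\delta$ of $\Upsilon$. If $x\notin\Upsilon$, then $x$ lies in the hull of an outermost cluster $G$ of $\cL$. Either $\diam G\le\delta$, or $x\in\overline{\Ext G_N}$ and so $\dist(x,\Ext G)\le\delta$. In both cases $x$ is within $\delta$ of $\ob G\subset\Upsilon$.

In either soup, the outer boundaries of the outermost clusters lie in the carpet. Using $\mathcal F$ and the claim, we see that both carpets are within Hausdorff distance $2\delta$ of $\Upsilon$.

It also follows that every outermost cluster of diameter at most $\delta$, in either soup, has its hull and outer boundary within $4\delta$ of those of some $G\in\mathcal F$. They are then within $5\delta$ of those of $G_N$. The three distances in the theorem are thus at most $5\delta$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{walk}, Theorem \ref{general} applies to $\nu^X$. Let $\nu_N$ be the restriction of $\nu^X$ to loops with at least $T_N$ steps. Below, $C$ depends on the law of $X$.

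By \eqref{lclt}, the left side of (a) is at most $C\lambda R^2/T_N$. So (a) holds whenever $T_N\ge n_0:=\lceil C\lambda R^2/c_*\rceil$. Since $R$ and $c_*$ are the same for all $\lambda\le1/4$, we have $n_0=1$ for small $\lambda$. By Lemma \ref{tail}, the quantity in (b) is at most $C(N/\eta)^2\,T_N(\eta N)^{-4}$, which tends to $0$ because $T_N=o(N^2)$.
\end{proof}

\end{document}
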